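\documentclass[11pt,a4paper]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\uh}{\underline{\mathbf{h}}}
\newcommand{\uk}{\underline{\mathbf{k}}}
\newcommand{\ue}{\underline{\mathbf{e}}}
\newcommand{\uzero}{\underline{\mathbf{0}}}
\newcommand{\uone}{\underline{\mathbf{1}}}

\title{\bfseries On the Pseudo-Orthogonality of the $gl_3$\\ Separation of Variables Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\normalsize
Maillet, Niccoli and Vignoli proved that the left and right separation of variables (SoV) bases of the fundamental $\mathcal{Y}(gl_3)$ lattice model are \emph{pseudo-orthogonal}. They determined which overlaps vanish, computed the diagonal ones, and showed that each remaining one is a power of the determinant of the twist times a coefficient fixed by a recursion. We give a short proof of this theorem from the fusion relations and Lagrange interpolation. It rests on one count: a transfer matrix can create at most one zero in the label of an SoV co-vector. Every overlap either violates the resulting bound, and vanishes, or saturates it, and then factorizes into two domain wall partition functions. Diagonal and non-diagonal overlaps thus come from a single computation, which also gives the non-diagonal coefficients in closed form: each is an explicit product times the square of an Izergin determinant.
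\end{abstract}

\noindent\rule{\linewidth}{1pt}
\tableofcontents
\vspace{10pt}
\noindent\rule{\linewidth}{1pt}

\section{Introduction}

Sklyanin's quantum separation of variables \cite{Skl85,Skl95} provides bases in which the eigenvectors of a transfer matrix have factorized wave functions. For models of rank one, the left and right SoV bases can be taken orthogonal, and their diagonal couplings are inverse Vandermonde determinants. This fact underlies the determinant formulae for scalar products of separate states, see for instance \cite{GroMN12,KitMNT16}.

In higher rank, the construction begun in \cite{Skl96} was developed for spin chains in \cite{GroLMS17,MaiN18,RyaV18}. In particular, Maillet and Niccoli \cite{MaiN18} generated SoV bases by letting transfer matrices act on a reference state. For the fundamental $gl_3$ chain, a right basis $|\uk\rangle$ adapted to the left basis $\langle\uh|$ was introduced in \cite{GroLMRV19}. These two bases are not orthogonal. Their overlaps are the subject of the main theorem of Maillet, Niccoli and Vignoli \cite[Theorem 3.1]{MaiNV20}. It states that $\langle\uh|\uk\rangle$ vanishes unless $\uh$ is obtained from $\uk$ by turning $r\geq0$ pairs of entries $(1,1)$ into $(0,2)$. It gives $\langle\uk|\uk\rangle$ explicitly. Finally, it states that for generic inhomogeneities the other overlaps equal $(\det K)^r\langle\uk|\uk\rangle$ times a non-zero coefficient independent of $\det K$, where $K$ is the twist matrix.

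Two routes to these couplings are available in the literature. The first is the original proof \cite[Appendix C]{MaiNV20}. It moves one transfer matrix at a time from $|\uk\rangle$ to $\langle\uh|$ and expands it by interpolation. The vanishing is obtained by nested inductions over several classes of labels. The diagonal and non-diagonal couplings then need separate arguments, and for $r\geq2$ the latter are left as the solution of a recursion. The second route is the functional SoV method \cite{CavGLM19,GroLMRV19,GroLMR20,GroPR22,EkhGR23}, reviewed in \cite{Lev25} and recently applied in \cite{BarBLR26}. It gives explicitly, at any rank, the \emph{inverse} of the matrix $\langle\uh|\uk\rangle$, that is the SoV measure. For this it uses the spectrum of the model with a generic invertible twist, two Baxter equations, and the expression of the wave functions in terms of $Q$-functions. A determinant of contour integrals has then to be identified with the scalar product and expanded. To reach the overlaps themselves one must still invert the result.

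The purpose of this article is:
\begin{itemize}
\item to prove the whole theorem of \cite{MaiNV20} by one short argument, which treats all labels at once and uses no information on the spectrum;
\item to obtain from the same argument a closed formula for every coupling.
\end{itemize}

We keep the two elementary tools of \cite{MaiNV20}, namely the action of the fusion relations on the SoV co-vectors and the choice of interpolation points adapted to a label. The simplification comes from applying them to \emph{arbitrary} products of transfer matrices placed between $\langle\uh|$ and the right reference vector. This class of matrix elements is stable under interpolation, and it carries an integer, the excess, which never increases. An overlap always has excess at most zero, and in that range almost all the terms of the expansion drop out. What is left is Korepin's recursion \cite{Kor82}, which is solved by Izergin's determinant \cite{Ize87}. This determinant is known to occur in rank one SoV scalar products \cite{KitMNT16}, and products of two of them occur in the $gl_3$ nested Bethe ansatz \cite{Whe14}. To our knowledge, the formula \eqref{C} for the SoV couplings is new for $r\geq2$.

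Section \ref{sec:bases} recalls the model and the SoV bases. In section \ref{sec:scalar} we state the theorem and prove it in three steps. Appendix \ref{app:ref}, which the proof does not use, checks directly that reference states with the required property exist.

\section{SoV bases for the fundamental \texorpdfstring{$gl_3$}{gl3} chain}
\label{sec:bases}

\subsection{Transfer matrices and fusion relations}

Let $\eta\neq0$ and $R_{ab}(\lambda)=\lambda+\eta\mathbb{P}_{ab}$, where $\mathbb{P}_{ab}$ permutes two copies of $\mathbb{C}^3$. We fix a $3\times3$ matrix $K$ and inhomogeneities $\xi_1,\dots,\xi_\sN$ such that
\begin{equation}
\xi_a-\xi_b\notin\{0,\eta,-\eta\}\quad\text{for }a\neq b. \label{inhom}
\end{equation}
The monodromy matrix $M_0(\lambda)=K_0R_{0\sN}(\lambda-\xi_\sN)\cdots R_{01}(\lambda-\xi_1)$ defines two transfer matrices on $\mathcal{H}=(\mathbb{C}^3)^{\otimes\sN}$:
\begin{equation}
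T_1(\lambda)=\tr_0M_0(\lambda),\qquad
T_2(\lambda)=\tr_{00'}\Big[\tfrac12(1-\mathbb{P}_{00'})M_0(\lambda)M_{0'}(\lambda-\eta)\Big].
\end{equation}
We use the notations
\begin{equation}
\xi_a^{(m)}=\xi_a-m\eta,\quad d(\lambda)=\prod_{a=1}^{\sN}(\lambda-\xi_a),\quad
\mathsf{q}_a=d(\xi_a^{(-1)})\,d(\xi_a^{(1)})\,d(\xi_a^{(2)}),\quad \mathsf{c}_a=\mathsf{q}_a\det K .
\end{equation}
The only result that we take from the literature is the following classical one, which is also the starting point of \cite{MaiN18,MaiNV20}.

\begin{proposition}[\cite{KulRS81,KulR82,KunNS94}]\label{prop:fusion}
The operators $T_1(\lambda)$, $T_2(\mu)$, with $\lambda,\mu\in\mathbb{C}$, all commute. Both $T_1(\lambda)$ and $T_2(\lambda)/d(\lambda-\eta)$ are polynomials of degree at most $\sN$ in which the coefficient of $\lambda^{\sN}$ is a multiple of the identity. For every site $a$,
\begin{equation}
T_1(\xi_a)T_1(\xi_a^{(1)})=T_2(\xi_a),\qquad T_1(\xi_a)T_2(\xi_a^{(1)})=\mathsf{c}_a. \label{fusion}
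\end{equation}
\end{proposition}

Multiplying the second relation by $T_1(\xi_a^{(1)})$ and using the first one gives
\begin{equation}
T_2(\xi_a)T_2(\xi_a^{(1)})=\mathsf{c}_a\,T_1(\xi_a^{(1)}). \label{fusion2}
\end{equation}

For a set of sites $S$, put $\xi_n^S=\xi_n^{(1)}$ if $n\in S$ and $\xi_n^S=\xi_n$ otherwise. These $\sN$ points are distinct by \eqref{inhom}. Their Vandermonde determinant and Lagrange polynomials are
\begin{equation}
V_S=\prod_{m<n}(\xi_n^S-\xi_m^S),\qquad g_{a,S}(\lambda)=\prod_{n\neq a}\frac{\lambda-\xi_n^S}{\xi_a^S-\xi_n^S}.
\end{equation}
We write $\xi_S$ and $\xi_S^{(m)}$ for the lists $(\xi_a)_{a\in S}$ and $(\xi_a^{(m)})_{a\in S}$. A function of one variable evaluated on a list stands for the product of its values. For example, $T_1(u)=\prod_iT_1(u_i)$ and $d(\xi_S^{(1)})=\prod_{a\in S}d(\xi_a^{(1)})$.

\subsection{The co-vector and vector SoV bases}

Given a co-vector $\langle\uone|$ and a vector $|\uzero\rangle$, one defines for $\uh,\uk\in\{0,1,2\}^{\sN}$
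\begin{equation}
\langle\uh|=\langle\uone|\prod_{a:\,h_a=0}T_2(\xi_a^{(1)})\prod_{a:\,h_a=2}T_1(\xi_a),\qquad
|\uk\rangle=\prod_{a:\,k_a=1}T_2(\xi_a)\prod_{a:\,k_a=2}T_1(\xi_a)\,|\uzero\rangle. \label{bases}
\end{equation}
The two reference states are tied by the condition
\begin{equation}
\langle\uh|\uzero\rangle=\delta_{\uh,\uzero}\quad\text{for all }\uh. \label{ref}
\end{equation}
In \cite{MaiNV20}, the twist has simple spectrum, $\langle\uone|$ and the inhomogeneities are generic so that the $\langle\uh|$ form a basis, and \eqref{ref} is the definition of $|\uzero\rangle$. We shall assume only \eqref{inhom} and \eqref{ref}.

Since $\langle\uzero|\uzero\rangle=1$, no $T_2(\xi_a^{(1)})$ is zero. As $d(\lambda-\eta)$ divides $T_2(\lambda)$, it follows that $d(\xi_a^{(2)})\neq0$. By \eqref{inhom} we also have $d(\xi_a^{(1)})\neq0$. Hence Proposition \ref{prop:fusion} gives, for every set $S$,
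\begin{align}
T_1(\lambda)&=\text{scalar}+\sum_{a=1}^{\sN}g_{a,S}(\lambda)\,T_1(\xi_a^S), \label{int1}\\
T_2(\lambda)&=\text{scalar}+\sum_{a=1}^{\sN}g_{a,S}(\lambda)\,\frac{d(\lambda-\eta)}{d(\xi_a^S-\eta)}\,T_2(\xi_a^S), \label{int2}
\end{align}
where the scalars depend on $\lambda$ and $S$ and will play no role. The two sets attached to a label $\uh$ are
\begin{equation}
A(\uh)=\{a:h_a=2\},\qquad B(\uh)=\{a:h_a\neq0\}.
\end{equation}

\section{Scalar products of the SoV co-vectors and vectors}
\label{sec:scalar}

\subsection{Pseudo-orthogonality and closed form of the couplings}

For two lists $u,z$ of length $r$, Izergin's determinant \cite{Ize87} is
\begin{equation}
Z(u|z)=\frac{\prod_{i,j}(u_i-z_j)(u_i-z_j+\eta)}{\prod_{i<j}(u_i-u_j)(z_j-z_i)}\,
\det_{1\leq i,j\leq r}\frac{1}{(u_i-z_j)(u_i-z_j+\eta)}, \label{Z}
\end{equation}
so that $Z=1$ for $r=0,1$. Its standard properties can be read off this formula. Transposing the matrix gives $Z(u-\eta|z)=Z(z|u)$. Absorbing the numerator into the rows turns the entries into $\prod_{l\neq j}(u_i-z_l)(u_i-z_l+\eta)$, with a determinant that is antisymmetric in $u$ and in $z$. So $Z$ is a polynomial, symmetric in $u$ and in $z$, of degree at most $r-1$ in each $u_i$. At $u_1=z_1-\eta$ only the first entry of the first row survives, and therefore
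\begin{equation}
Z(u|z)\big|_{u_1=z_1-\eta}=Z(u_2,\dots,u_r|z_2,\dots,z_r)\prod_{j=2}^r(z_1-\eta-z_j)(u_j-z_1). \label{Korepin}
\end{equation}
By induction on $r$, this also shows that $Z$ is not the zero polynomial.

Let $\mathbf{1}_{\uk}=\{a:k_a=1\}$. For disjoint subsets $\alpha,\beta$ of $\mathbf{1}_{\uk}$, let $\uk_{\alpha,\beta}$ be the label equal to $0$ on $\alpha$, to $2$ on $\beta$, and to $\uk$ elsewhere.

\begin{theorem}\label{thm:main}
Assume \eqref{inhom} and \eqref{ref}. Let $\uk\in\{0,1,2\}^{\sN}$, $A=A(\uk)$ and $B=B(\uk)$.

\smallskip\noindent
i) The overlap $\langle\uh|\uk\rangle$ vanishes unless $\uh=\uk_{\alpha,\beta}$ for some disjoint, possibly empty, sets $\alpha,\beta\subset\mathbf{1}_{\uk}$ with $\#\alpha=\#\beta$.

\smallskip\noindent
ii) The diagonal coupling is
\begin{equation}
\langle\uk|\uk\rangle=\frac{V_\emptyset^2}{V_AV_B}\prod_{a\in B}\frac{d(\xi_a^{(1)})}{d(\xi_a^{(2)})}. \label{diag}
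\end{equation}

\noindent
iii) If $\uh=\uk_{\alpha,\beta}$ with $\#\alpha=\#\beta=r$, then $\langle\uh|\uk\rangle=(\det K)^r\,C_{\uh}^{\uk}\,\langle\uk|\uk\rangle$, where
\begin{equation}
C_{\uh}^{\uk}=\left(\frac{\eta^r\,Z(\xi_\beta|\xi_\alpha)}{\prod_{a\in\alpha,\,b\in\beta}(\xi_a-\xi_b+\eta)}\right)^{2}
\frac{\rho(\xi_\alpha)}{\rho(\xi_\beta)}\prod_{a\in\alpha}\mathsf{q}_a,\qquad
\rho(\lambda)=\frac{1}{d(\lambda-\eta)}\prod_{n\notin\alpha\cup\beta}\frac{\lambda-\eta-\xi_n^A}{\lambda-\xi_n^B}. \label{C}
\end{equation}
The coefficient $C_{\uh}^{\uk}$ does not depend on $K$. It is non-zero if and only if $Z(\xi_\beta|\xi_\alpha)\neq0$, which holds for almost all inhomogeneities.
\end{theorem}

A few comments are in order before the proof. Since $\xi_a^A=\xi_a^{(\delta_{k_a,2})}$ and $\xi_a^B=\xi_a^{(\delta_{k_a,1}+\delta_{k_a,2})}$, formula \eqref{diag} is the diagonal coupling of \cite{MaiNV20}, and the statement above contains all of \cite[Theorem 3.1]{MaiNV20}. For $r=1$, formula \eqref{C} reproduces the coefficient computed in \cite[Appendix C.2]{MaiNV20}. For $\det K=0$, one recovers the orthogonality of the two families. For any $K$, the matrix $\langle\uh|\uk\rangle$ is triangular with respect to the number of entries $1$ in the labels, and its diagonal does not vanish. So \eqref{inhom} and \eqref{ref} already force both families \eqref{bases} to be bases.

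The genericity assumption of \cite{MaiNV20} cannot be dropped from the non-vanishing statement. Indeed, for $r=2$,
\[
Z(u|z)=(u_1-z_1)(u_2-z_2)+(u_1-z_2+\eta)(u_2-z_1+\eta).
\]
For $\sN=4$ and $(\xi_1,\dots,\xi_4)=\eta\,(0,3,9,5/4)$, reference states exist by appendix \ref{app:ref}, and this formula gives $\langle0,0,2,2|1,1,1,1\rangle=0$.

\subsection{First step: counting transfer matrices}

For a label $\uh$ and two arbitrary finite lists $u,v$ of complex numbers, consider the matrix element
\begin{equation}
F_{\uh}(u;v)=\langle\uh|\,T_1(u)\,T_2(v)\,|\uzero\rangle .
\end{equation}
We call \emph{excess} the integer $\#u+\#v-\#B(\uh)$, that is the number of transfer matrices minus the number of non-zero entries of $\uh$. We also define polynomials $W_S$ in $\#S$ variables by
\begin{equation}
W_\emptyset=1,\qquad W_S(\lambda,u)=\sum_{a\in S}g_{a,S}(\lambda)\,W_{S\setminus a}(u). \label{W}
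\end{equation}

\begin{lemma}\label{lem:count}
If the excess is negative, then $F_{\uh}(u;v)=0$. If the excess is zero, then $F_{\uh}(u;v)=0$ unless $\#u=\#A(\uh)$, in which case
\begin{equation}
F_{\uh}(u;v)=W_{A(\uh)}(u)\,W_{B(\uh)}(w)\,\frac{d(w-\eta)}{d\big(\xi^{(2)}_{B(\uh)}\big)}, \label{factor}
\end{equation}
where $w$ is the list $(v,\xi_{A(\uh)})$ taken in any order.
\end{lemma}

\begin{proof}
Choose one of the transfer matrices in $F_{\uh}(u;v)$. If it is a $T_1$, expand it by \eqref{int1} with $S=A(\uh)$. If it is a $T_2$, expand it by \eqref{int2} with $S=B(\uh)$. The scalar term lowers the excess by one. The term of index $a$ acts on $\langle\uh|$ by one of the following rules, which are immediate from \eqref{fusion}, \eqref{fusion2} and \eqref{bases}. We display only the entry of the label at site $a$, and we give the change of excess in brackets:
\begin{equation}
\begin{array}{ll@{\qquad\quad}ll}
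\langle0|\,T_1(\xi_a)=\mathsf{c}_a\langle1| & [-2], &
\langle0|\,T_2(\xi_a)=\mathsf{c}_a\langle1|\,T_1(\xi_a^{(1)}) & [-1],\\[4pt]
\langle1|\,T_1(\xi_a)=\langle2| & [-1], &
\langle1|\,T_2(\xi_a^{(1)})=\langle0| & [0],\\[4pt]
\langle2|\,T_1(\xi_a^{(1)})=\langle1|\,T_2(\xi_a) & [0], &
\langle2|\,T_2(\xi_a^{(1)})=\mathsf{c}_a\langle1| & [-1].
\end{array} \label{rules}
\end{equation}
Thus $F_{\uh}(u;v)$ is a linear combination of matrix elements of the same kind, none of which has a larger excess. Each of them has either fewer transfer matrices, or equally many and one more entry $1$ in its label. Repeated expansion therefore terminates, in matrix elements $\langle\uh'|\uzero\rangle$ with no transfer matrix. If the initial excess is negative, all these have $\uh'\neq\uzero$ and vanish by \eqref{ref}. This proves the first claim.

At zero excess, it follows that only the two rules marked $[0]$ contribute. With $\ue_a$ the $a$-th unit vector, the two expansions become
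\begin{align}
F_{\uh}(\lambda,u;v)&=\sum_{a:\,h_a=2}g_{a,A(\uh)}(\lambda)\,F_{\uh-\ue_a}(u;v,\xi_a), \label{rec1}\\
F_{\uh}(u;\lambda,v)&=\sum_{a:\,h_a=1}g_{a,B(\uh)}(\lambda)\,\frac{d(\lambda-\eta)}{d(\xi_a^{(2)})}\,F_{\uh-\ue_a}(u;v). \label{rec2}
\end{align}
Apply \eqref{rec1} until no $T_1$ is left, and then \eqref{rec2} until no $T_2$ is left. Any surviving term has zero excess, so it is a multiple of $\langle\uzero|\uzero\rangle=1$. Both relations preserve the number of $T_1$'s minus the number of entries $2$ in the label. Hence nothing survives unless $\#u=\#A(\uh)$.

In that case, the first stage lowers all the entries $2$ to $1$. Whatever the order in which it does so, it ends at the same element $F_{\uh'}(\emptyset;w)$, where $\uh'$ equals $1$ on $B(\uh)$ and $0$ elsewhere. By \eqref{W}, the total coefficient of this element is $W_{A(\uh)}(u)$. In the same way, the second stage gives $F_{\uh'}(\emptyset;w)=W_{B(\uh)}(w)\,d(w-\eta)/d\big(\xi^{(2)}_{B(\uh)}\big)$.
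\end{proof}

\subsection{Second step: solving the recursion}

The recursion \eqref{W} is a form of Korepin's recursion for the domain wall partition function, and we solve it by the usual interpolation argument \cite{Kor82,Ize87}. For a set of sites $E$, put
\[
\zeta_E=\prod_{a,b\in E,\ a\neq b}(\xi_a-\xi_b+\eta)=\prod_{a,b\in E,\ a\neq b}(\xi_a-\xi_b-\eta).
\]

\begin{lemma}\label{lem:Izergin}
Let $D,E$ be disjoint sets of sites, $u$ a list of length $\#E$, and $p(\lambda)=\prod_{n\notin E}(\lambda-\xi_n^D)$. Then
\begin{equation}
W_{D\cup E}(u,\xi_D)=\frac{V_\emptyset}{V_D}\,\frac{Z(u|\xi_E)\,p(u)}{\zeta_E\,p(\xi_E^{(1)})}
=\frac{V_\emptyset}{V_{D\cup E}}\,\frac{Z(u|\xi_E)\,p(u)}{\zeta_E\,p(\xi_E)}. \label{Wsol}
\end{equation}
\end{lemma}

\begin{proof}
The second equality holds because $V_{D\cup E}/V_D=p(\xi_E^{(1)})/p(\xi_E)$. We prove the first one by induction on $\#E$. If $n\notin S$, then $\xi_n$ is a zero of every $g_{a,S'}$ with $a\in S'\subset S$. Therefore
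\begin{equation}
W_S\ \text{vanishes whenever one of its arguments is a $\xi_n$ with $n\notin S$}. \label{zero}
\end{equation}

Let $E=\emptyset$, and let $\xi_a$ be the first entry of $\xi_D$. By \eqref{zero}, the recursion \eqref{W} reduces to $W_D(\xi_D)=g_{a,D}(\xi_a)W_{D\setminus a}(\xi_{D\setminus a})$. Since $g_{a,D}(\xi_a)=V_{D\setminus a}/V_D$, this telescopes to $W_D(\xi_D)=V_\emptyset/V_D$.

Let now $E\neq\emptyset$, $S=D\cup E$ and $u=(\lambda,u')$. Both sides are polynomials in $\lambda$ of degree at most $\sN-1$, so it suffices to compare them at the $\sN$ points $\lambda=\xi_a^S$. By \eqref{W}, the left side equals $W_{S\setminus a}(u',\xi_D)$ there if $a\in S$, and $0$ otherwise. For $a\notin E$ it thus vanishes, by \eqref{zero} when $a\in D$, and so does the right side because $p(\xi_a^S)=0$. For $a\in E$, we use \eqref{Korepin} together with
\[
\zeta_E\,p(\xi_E^{(1)})=\prod_{b\in E}\prod_{n\neq b}(\xi_b^{(1)}-\xi_n^D).
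\]
The factor $b=a$ of this denominator cancels against $p(\xi_a^{(1)})\prod_{n\in E\setminus a}(\xi_a^{(1)}-\xi_n)$. The remaining factors $u_j-\xi_a$ of \eqref{Korepin} add the site $a$ to the product defining $p$. So the right side becomes the same expression for $E\setminus a$ and $u'$, which equals $W_{S\setminus a}(u',\xi_D)$ by induction.
\end{proof}

\subsection{Third step: evaluating the overlaps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At site $a$, the vector $|\uk\rangle$ contains the factor $1$, $T_2(\xi_a)$ or $T_1(\xi_a)$ according as $k_a=0,1,2$. Let this factor act on $\langle\uh|$. By \eqref{rules}, the result can be written as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & k_a=0 & k_a=1 & k_a=2\\ \hline
h_a=0 & \langle0| & \mathsf{c}_a\langle1|\,T_1(\xi_a^{(1)}) & \mathsf{c}_a\langle1|\ \ (*)\\
h_a=1 & \langle1|\ \ (*) & \langle1|\,T_2(\xi_a) & \langle2|\ \ (*)\\
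h_a=2 & \langle2|\ \ (*) & \langle2|\,T_2(\xi_a) & \langle2|\,T_1(\xi_a)
\end{array}
\]
This expresses $\langle\uh|\uk\rangle$ as a multiple of a single matrix element $F$. A site marked $(*)$ contributes $-1$ to its excess, and any other site contributes $0$. By Lemma \ref{lem:count}, the overlap vanishes unless no site is marked, that is unless $\uh=\uk_{\alpha,\beta}$ for some disjoint $\alpha,\beta\subset\mathbf{1}_{\uk}$. In that case
\[
\langle\uk_{\alpha,\beta}|\uk\rangle=\Big(\prod_{a\in\alpha}\mathsf{c}_a\Big)\,
F_{\uk_{\emptyset,\beta}}\big(\xi_\alpha^{(1)},\xi_A\,;\,\xi_{\mathbf{1}_{\uk}\setminus\alpha}\big).
\]
Here the excess is zero, $A(\uk_{\emptyset,\beta})=A\cup\beta$ and $B(\uk_{\emptyset,\beta})=B$. By Lemma \ref{lem:count} again, this vanishes unless $\#\alpha=\#\beta$, which proves \emph{i)}.

For $\#\alpha=\#\beta=r$, formula \eqref{factor} gives
\begin{equation}
\langle\uk_{\alpha,\beta}|\uk\rangle=(\det K)^r\Big(\prod_{a\in\alpha}\mathsf{q}_a\Big)\,
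W_{A\cup\beta}\big(\xi_\alpha^{(1)},\xi_A\big)\,W_B\big(\xi_\beta,\xi_{B\setminus\alpha}\big)\,
\frac{d(\xi_\beta^{(1)})}{d(\xi_\alpha^{(1)})}\,\frac{d(\xi_B^{(1)})}{d(\xi_B^{(2)})}. \label{overlap}
\end{equation}
Put $\Pi=\prod_{a\in\alpha,\,b\in\beta}(\xi_a-\xi_b+\eta)$ and $P_S(\lambda)=\prod_{n\notin\alpha\cup\beta}(\lambda-\xi_n^S)$. We apply the first form of \eqref{Wsol} with $(D,E)=(A,\beta)$, for which $p(\lambda)=P_A(\lambda)\prod_{n\in\alpha}(\lambda-\xi_n)$. We apply its second form with $(D,E)=(B\setminus\alpha,\alpha)$, for which $p(\lambda)=P_B(\lambda)\prod_{n\in\beta}(\lambda-\xi_n+\eta)$. Since $Z(\xi_\alpha^{(1)}|\xi_\beta)=Z(\xi_\beta|\xi_\alpha)$, we obtain
\begin{align*}
W_{A\cup\beta}\big(\xi_\alpha^{(1)},\xi_A\big)&=\frac{V_\emptyset}{V_A}\,\frac{Z(\xi_\beta|\xi_\alpha)}{\zeta_\beta}\,
\frac{(-\eta)^r\,\zeta_\alpha\,P_A(\xi_\alpha^{(1)})}{(-1)^{r^2}\,\Pi\,P_A(\xi_\beta^{(1)})},\\
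W_B\big(\xi_\beta,\xi_{B\setminus\alpha}\big)&=\frac{V_\emptyset}{V_B}\,\frac{Z(\xi_\beta|\xi_\alpha)}{\zeta_\alpha}\,
\frac{\eta^r\,\zeta_\beta\,P_B(\xi_\beta)}{\Pi\,P_B(\xi_\alpha)}.
\end{align*}
In \eqref{overlap} the signs and the $\zeta$'s cancel. The case $r=0$ is \eqref{diag}, and the general case gives \eqref{C}.

Finally, by \eqref{inhom} and $d(\xi_a^{(2)})\neq0$, every factor of \eqref{C} other than $Z(\xi_\beta|\xi_\alpha)$ is finite and non-zero. As $\alpha$ and $\beta$ are disjoint, $Z(\xi_\beta|\xi_\alpha)$ is a non-zero polynomial in the inhomogeneities. This completes the proof of \emph{ii)} and \emph{iii)}.
\end{proof}

\section{Conclusions and perspectives}

The pseudo-orthogonality of the $gl_3$ SoV bases expresses the fact that at least $\#B(\uh)$ transfer matrices are needed to connect $\langle\uh|$ to $|\uzero\rangle$. When exactly this number is present, the entries of the label must descend along $2\to1\to0$, and each of the two steps produces one domain wall partition function. On the diagonal, these two functions reduce to the two Vandermonde ratios of \eqref{diag}. Off the diagonal, they contain the same Izergin determinant, whence the square in \eqref{C}. The twist does not enter \eqref{factor} at all, and the power of $\det K$ comes only from the $r$ uses of \eqref{fusion2} in the third step.

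Since the argument uses nothing beyond Proposition \ref{prop:fusion} and the conditions \eqref{inhom} and \eqref{ref}, it is natural to ask for its analogue in the trigonometric and $gl_n$ models. We have not treated these cases here.

\appendix

\section{Reference states of tensor product form}
\label{app:ref}

Reference states of tensor product form were constructed in \cite[Proposition 3.1]{MaiNV20}. For completeness we verify \eqref{ref} directly. We work in the companion frame of \cite{RyaV18}, with a grading in the spirit of the SoV charge of \cite{GroLMRV19}. Recall that $K$ has simple spectrum in the sense of \cite{MaiNV20}, meaning one Jordan block per eigenvalue, exactly when it has a cyclic co-vector.

\begin{proposition}
Assume $\xi_a-\xi_b\notin\{0,\pm\eta,\pm2\eta\}$ for $a\neq b$. Let $\langle e|,\langle e|K,\langle e|K^2$ be a basis of the dual of $\mathbb{C}^3$, and define $|f\rangle$ by $\langle e|K^j|f\rangle=\delta_{j,2}$ for $j=0,1,2$. Then \eqref{ref} holds for
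\begin{equation}
\langle\uone|=\langle e|^{\otimes\sN},\qquad |\uzero\rangle=\kappa^{-1}|f\rangle^{\otimes\sN},\qquad
\kappa=\prod_{a=1}^{\sN}d(\xi_a^{(1)})\,d(\xi_a^{(2)}).
\end{equation}
\end{proposition}

\begin{proof}
Give $\langle e|K^j$ the degree $j\in\{0,1,2\}$ in each quantum and auxiliary space, and add degrees in tensor products. Acting on co-vectors, permutations preserve the degree and $K$ raises it by at most one, so $T_m(\lambda)$ raises it by at most $m$. For $\uh\neq\uzero$, all the components of $\langle\uh|$ then have degree less than $2\sN$, and they annihilate $|f\rangle^{\otimes\sN}$.

For $\uh=\uzero$ we use a product formula familiar from the quantum inverse problem \cite{MaiT00}. Write $R_{ab}=R_{ab}(\xi_a-\xi_b)$. From $R_{0a}(0)=\eta\mathbb{P}_{0a}$ we get $T_1(\xi_a)=\eta\,R_{a,a-1}\cdots R_{a1}K_aR_{a\sN}\cdots R_{a,a+1}$. Moreover $R_{ab}R_{ba}=(\xi_a-\xi_b+\eta)(\xi_b-\xi_a+\eta)$. Induction on $m$ then gives
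\[
T_1(\xi_1)\cdots T_1(\xi_m)=\prod_{a,b\leq m}(\xi_a-\xi_b+\eta)\;K_1\cdots K_m\,U_1\cdots U_m,\qquad U_a=R_{a\sN}\cdots R_{a,m+1}.
\]
Indeed, the last factors of the $U_a$ can be gathered on the right as $R_{1,m+1}\cdots R_{m,m+1}$, and this product combines with the first $m$ $R$-matrices of $T_1(\xi_{m+1})$ into a scalar. Taking $m=\sN$ and using \eqref{fusion}, we find for invertible $K$
\[
\prod_{a=1}^{\sN}T_2(\xi_a^{(1)})=\kappa\,(\operatorname{adj}K)^{\otimes\sN},
\]
where $\operatorname{adj}K$ is the adjugate matrix. Both sides are polynomial in $K$, so the identity holds for all $K$. By the Cayley--Hamilton theorem, $\operatorname{adj}K-K^2$ is a linear combination of $1$ and $K$. Hence $\langle e|\operatorname{adj}K|f\rangle=1$ and $\langle\uzero|\uzero\rangle=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Skl85}
E.~K. Sklyanin, \emph{The quantum Toda chain}, in \emph{Non-Linear Equations in Classical and Quantum Field Theory}, pp. 196--233, Springer (1985).

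\bibitem{Skl95}
E.~K. Sklyanin, \emph{Separation of variables: new trends}, Prog. Theor. Phys. Suppl. \textbf{118}, 35 (1995).

\bibitem{GroMN12}
N.~Grosjean, J.~M. Maillet and G.~Niccoli, \emph{On the form factors of local operators in the lattice sine-Gordon model}, J. Stat. Mech. P10006 (2012).

\bibitem{KitMNT16}
N.~Kitanine, J.~M. Maillet, G.~Niccoli and V.~Terras, \emph{On determinant representations of scalar products and form factors in the SoV approach: the XXX case}, J. Phys. A \textbf{49}, 104002 (2016), arXiv:1506.02630.

\bibitem{Skl96}
E.~K. Sklyanin, \emph{Separation of variables in the quantum integrable models related to the Yangian $Y[sl(3)]$}, J. Math. Sci. \textbf{80}, 1861 (1996).

\bibitem{GroLMS17}
N.~Gromov, F.~Levkovich-Maslyuk and G.~Sizov, \emph{New construction of eigenstates and separation of variables for $SU(N)$ quantum spin chains}, JHEP \textbf{09}, 111 (2017), arXiv:1610.08032.

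\bibitem{MaiN18}
J.~M. Maillet and G.~Niccoli, \emph{On quantum separation of variables}, J. Math. Phys. \textbf{59}, 091417 (2018).

\bibitem{RyaV18}
P.~Ryan and D.~Volin, \emph{Separated variables and wave functions for rational $gl(N)$ spin chains in the companion twist frame}, J. Math. Phys. \textbf{60}, 032701 (2019).

\bibitem{GroLMRV19}
N.~Gromov, F.~Levkovich-Maslyuk, P.~Ryan and D.~Volin, \emph{Dual separated variables and scalar products}, Phys. Lett. B \textbf{806}, 135494 (2020), arXiv:1910.13442.

\bibitem{MaiNV20}
J.~M. Maillet, G.~Niccoli and L.~Vignoli, \emph{On scalar products in higher rank quantum separation of variables}, SciPost Phys. \textbf{9}, 086 (2020), arXiv:2003.04281.

\bibitem{CavGLM19}
A.~Cavagli\`a, N.~Gromov and F.~Levkovich-Maslyuk, \emph{Separation of variables and scalar products at any rank}, JHEP \textbf{09}, 052 (2019), arXiv:1907.03788.

\bibitem{GroLMR20}
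N.~Gromov, F.~Levkovich-Maslyuk and P.~Ryan, \emph{Determinant form of correlators in high rank integrable spin chains via separation of variables}, arXiv:2011.08229 (2020).

\bibitem{GroPR22}
N.~Gromov, N.~Primi and P.~Ryan, \emph{Form-factors and complete basis of observables via separation of variables for higher rank spin chains}, arXiv:2202.01591 (2022).

\bibitem{EkhGR23}
S.~Ekhammar, N.~Gromov and P.~Ryan, \emph{Boundary overlaps from functional separation of variables}, arXiv:2312.11612 (2023).

\bibitem{Lev25}
F.~Levkovich-Maslyuk, \emph{Separation of variables for higher rank integrable models: review of recent progress}, arXiv:2503.15398 (2025).

\bibitem{BarBLR26}
T.~Bargheer, C.~Bercini, G.~Lefundes and P.~Ryan, \emph{Structure constants from Q-systems and separation of variables}, arXiv:2603.26617 (2026).

\bibitem{Kor82}
V.~E. Korepin, \emph{Calculation of norms of Bethe wave functions}, Commun. Math. Phys. \textbf{86}, 391 (1982).

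\bibitem{Ize87}
A.~G. Izergin, \emph{Partition function of the six-vertex model in a finite volume}, Sov. Phys. Dokl. \textbf{32}, 878 (1987).

\bibitem{Whe14}
M.~Wheeler, \emph{Scalar products in generalized models with $SU(3)$-symmetry}, Commun. Math. Phys. \textbf{327}, 737 (2014), arXiv:1204.2089.

\bibitem{KulRS81}
P.~P. Kulish, N.~Y. Reshetikhin and E.~K. Sklyanin, \emph{Yang-Baxter equation and representation theory: I}, Lett. Math. Phys. \textbf{5}, 393 (1981).

\bibitem{KulR82}
P.~P. Kulish and N.~Y. Reshetikhin, \emph{$GL_3$-invariant solutions of the Yang-Baxter equation and associated quantum systems}, J. Sov. Math. \textbf{34}, 1948 (1986).

\bibitem{KunNS94}
A.~Kuniba, T.~Nakanishi and J.~Suzuki, \emph{Functional relations in solvable lattice models I: Functional relations and representation theory}, Int. J. Mod. Phys. A \textbf{9}, 5215 (1994).

\bibitem{MaiT00}
J.~M. Maillet and V.~Terras, \emph{On the quantum inverse scattering problem}, Nucl. Phys. B \textbf{575}, 627 (2000).

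\end{thebibliography}
\end{document}
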